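\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\kk}{\mathbb K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\del}{\partial}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
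\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Translation invariant linear spaces of polynomials in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiss and Laczkovich described the translation invariant linear subspaces (submodules) of $\cc[x,y]$, and found one that is not closed. We describe the submodules of $\cc[x_1,\ldots,x_n]$ for every $n$. Up to a linear change of variables, they are the finite sums of spaces $h(\del)M_\Ga$, where $h$ is a formal power series and $M_\Ga$ is given by linear recursions with arbitrary coefficients and initial data. We find the least number of terms, and answer two questions of Kiss and Laczkovich.

We also determine, for every $n$, the submodules that are closed under uniform convergence on compact sets, and show that finite sums of closed submodules are closed. The main step is to prove that the localization at a point of the ring of entire functions of exponential type is Noetherian. In two variables, a proper submodule is closed if and only if an associated formal curve is the germ of a divisor in $\cc^2$ whose area in the ball of radius $r$ is $O(r^3)$.
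\end{abstract}

\section{Introduction and main results}

This paper is about the linear subspaces of $P=\cc[x_1,\ldots,x_n]$ that are invariant under translations or, equivalently, under partial differentiation. Following Kiss and Laczkovich \cite{KL}, we call them {\it submodules} of $P$, or simply {\it modules}.

A submodule of $\cc[x,y]$ is an {\it L-module of order $s$} if each of its elements is determined by the coefficients of $1,y,\ldots,y^{s-1}$. The main theorem of \cite{KL} states that every proper submodule of $\cc[x,y]$ is the sum of an L-module and of $M_d=\{F\colon\deg_xF<d\}$ for some $d$. An example in \cite{KL} shows that the obvious analogue in three variables is false. The same paper gives a submodule that is not closed, which answers a question of Sz\'ekelyhidi. Earlier, Almira and Sz\'ekelyhidi \cite{AS} had proved closedness for the modules that are also invariant under coordinatewise dilations.

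Our first aim is a representation theorem for all $n$. Let $0\le k\le n$, $x'=(x_1,\ldots,x_k)$ and $y=(x_{k+1},\ldots,x_n)$, and write
$$F=\sum_\al [F]_\al(x')\,\frac{y^\al}{\al!},\qquad \al=(\al_{k+1},\ldots,\al_n).$$
We impose one recursion in each direction $e_j$, $j>k$:
\begin{equation}\label{rec}
[F]_{\al+s_je_j}=\sum_{i=0}^{s_j-1}a_{j,i}(\del_1,\ldots,\del_k)\,[F]_{\al+ie_j}\qquad\text{for all }\al.
\end{equation}
Here the $a_{j,i}$ are arbitrary formal power series without constant term. The solutions form a module $M_\Ga$, in which the polynomials $[F]_\al$ with $\al_j<s_j$ for all $j$ can be prescribed freely. For $n=2$, $k=1$ these are the modules $M_\Ga$ of \cite{KL}. In Section 3 we prove that {\it up to a linear change of variables, the submodules of $P$ are exactly the finite sums of modules $h(\del)M_\Ga$}, and we find the least number of terms for each $k$ (Theorem \ref{main}). Neither the change of variables nor the operators $h(\del)$ can be omitted. For $n=2$ we get a sharper form of the theorem of \cite{KL}: the L-module may be taken to be a uniquely determined $M_\Ga$ plus a finite dimensional module (Corollary \ref{two}).

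Two questions were left open in \cite{KL}. We show that the sum of L-modules of orders $s$ and $t$ has order $s+t$, which is best possible (Proposition \ref{order}). We also show that a shortest representation as a sum of indecomposable modules need not be unique, and decide exactly when it is (Theorem \ref{unique}).

Our second aim is to find all closed submodules, in the topology of uniform convergence on compact subsets of $\cc^n$. For an analytic set $Z\ni0$, let $M(Z)$ consist of the polynomials killed by $g(\del)$ for every holomorphic germ $g$ at $0$ that vanishes on $Z$. We prove that {\it a submodule is closed if and only if it has the form
$$D_1M(Z_1)+\ldots+D_rM(Z_r),$$
where each $D_i$ is a finite sum $\sum x^\al q_\al(\del)$ with $q_\al$ entire of exponential type, and each $Z_i$ is an irreducible component of a finite intersection of hypersurfaces whose area in the ball of radius $\rho$ is $O(\rho^{2n-1})$} (Theorem \ref{closed} and Proposition \ref{area}). Moreover, $\cl(A+B)=\cl A+\cl B$ for all modules $A,B$ (Theorem \ref{additive}). For $n=2$ this gives the closure of every module explicitly (Corollary \ref{closedtwo}). Except for the area criterion, the results also hold for compact subsets of $\rr^n$, with Paley--Wiener functions in place of functions of exponential type. We do not characterize closedness under pointwise limits of sequences; for that property our conditions are only shown to be necessary.

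Sections 2--4 use classical commutative algebra: the duality of Macaulay and Matlis \cite{Matlis}, Noether's irreducible decompositions \cite{N}, and the double annihilator argument of linkage theory \cite{PS}. In that language a module is the inverse system of an ideal. Inverse systems of Gorenstein, level and Cohen--Macaulay quotients were described through compatible families of generators by Elias and Rossi \cite{ER}, Masuti and Tozzo \cite{MT}, and Schulze and Tozzo \cite{ST}. Theorem \ref{main} has no hypothesis on the quotient and no compatibility conditions on the parameters.

The results on closed modules rest on Theorem \ref{noeth}, which says that the local ring at $0$ of the entire functions of exponential type is Noetherian. We know of no earlier proof of this. We use the $L^2$ theorems of H\"ormander and Skoda, together with extension from a tube whose width is controlled by a Jacobian, a method found in the work of Berenstein and Taylor \cite{BT} and Demailly \cite{D}. The operators $D_i$ are analogues of the Noetherian operators of Ehrenpreis and Palamodov, and our construction of them follows the one for polynomial ideals (see \cite{CHS}). Our reference for commutative algebra is \cite{M}.

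\section{L-modules and duality}

\begin{notation}
Let $R=\cc[[\xi_1,\ldots,\xi_n]]$, with maximal ideal $\fm$. Every $g\in R$ defines an operator $g(\del)$ on $P$, which maps each module into itself. Put $\langle g,F\rangle=(g(\del)F)(0)$. For a module $M$ and an ideal $I\subset R$ let
$$M^\perp=\{g\in R\colon g(\del)M=0\},\qquad I^\perp=\{F\in P\colon g(\del)F=0\ \ (g\in I)\}.$$
As usual, $I:h=\{g\colon gh\in I\}$.
\end{notation}

We recall the Macaulay--Matlis correspondence with its short proof.

\begin{lemma}\label{dual}
The maps $M\mapsto M^\perp$ and $I\mapsto I^\perp$ are mutually inverse bijections between modules and ideals of $R$. We have $(A+B)^\perp=A^\perp\cap B^\perp$ and $(h(\del)M)^\perp=M^\perp:h$.
\end{lemma}

\begin{proof}
The pairing identifies $R$ with the algebraic dual of $P$. Since
$$\langle g,\del^\al F\rangle=\langle\xi^\al g,F\rangle=(\del^\al g(\del)F)(0),$$
the sets $M^\perp$ and $I^\perp$ are the orthogonal complements for this pairing. Hence $M^{\perp\perp}=M$. The space $R/\fm^N$ is dual to the finite dimensional space of polynomials of degree less than $N$, so $(I+\fm^N)^{\perp\perp}=I+\fm^N$. By Krull's intersection theorem, $I\subset I^{\perp\perp}\subset\bigcap_N(I+\fm^N)=I$. The two formulas follow from the definitions.
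\end{proof}

\begin{definition}
Let $0\le k\le n$ and $R_k=\cc[[\xi_1,\ldots,\xi_k]]$. A {\it $k$-system} is a list $\Ga=(W_{k+1},\ldots,W_n)$ of distinguished polynomials
$$W_j=\xi_j^{s_j}-\sum_{i=0}^{s_j-1}a_{j,i}\,\xi_j^i,\qquad s_j\ge1,\quad a_{j,i}\in R_k,\quad a_{j,i}(0)=0.$$
We write $(\Ga)$ for the ideal they generate, and $M_\Ga=(\Ga)^\perp$. This is the set of polynomial solutions of \eqref{rec}. If $k=n$, then $M_\Ga=P$. If $\Ga$ has a single member $W$, we write $M_W$.
\end{definition}

\begin{lemma}\label{free}
Given arbitrary $f_\al\in\cc[x']$ for the multi-indices with $\al_j<s_j$ $(j>k)$, there is exactly one $F\in M_\Ga$ with $[F]_\al=f_\al$ for these $\al$.
\end{lemma}

\begin{proof}
Put $\eta=(\xi_{k+1},\ldots,\xi_n)$. By repeated Weierstrass division, the monomials $\eta^\al$ with $\al_j<s_j$ form a basis of $R/(\Ga)$ over $R_k$. Write $\eta^\be\equiv\sum_\al b_{\be,\al}\eta^\al$ in this basis. A solution must satisfy $[F]_\be=\sum_\al b_{\be,\al}(\del)f_\al$. Conversely, this formula defines a family that satisfies \eqref{rec}, because $\eta^\be W_j\equiv0$. As $a_{j,i}(0)=0$, the series $b_{\be,\al}$ vanishes to order at least $\sum_j\lfloor\be_j/s_j\rfloor$. So only finitely many $[F]_\be$ are nonzero.
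\end{proof}

Now take $k=n-1$ and $y=x_n$. A module is an {\it L-module of order $s\ge1$} if its only element with $[F]_0=\ldots=[F]_{s-1}=0$ is zero.

\begin{proposition}\label{order}
For a module $M$ the following are equivalent: {\rm(a)} $M$ is an L-module of order $s$; {\rm(b)} $y^s\notin M$; {\rm(c)} $M\subset M_W$ for some distinguished $W\in R_{n-1}[\xi_n]$ of degree $s$.

The sum of L-modules of orders $s$ and $t$ is an L-module of order $s+t$. For $n\ge2$ the number $s+t$ cannot be lowered.
\end{proposition}

\begin{proof}
Clearly (a) implies (b), and (c) implies (a) by Lemma \ref{free}. If (b) holds, there is a $g\in M^\perp$ with $\langle g,y^s\rangle\ne0$. Then $g(0,\ldots,0,\xi_n)$ vanishes to some order $e\le s$. By Weierstrass preparation, $\xi_n^{s-e}g$ is a unit times a distinguished polynomial of degree $s$, which gives (c).

The statement on sums follows from $M_V+M_W\subset M_{VW}$. For the coprime pair $V=\xi_n^s$, $W=(\xi_n-\xi_1)^t$, Lemma \ref{dual} gives $M_V+M_W=M_{VW}$, and this module contains $y^{s+t-1}$.
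\end{proof}

\section{A representation of the submodules of $\cc[x_1,\ldots,x_n]$}

\begin{notation}
The dimension of a prime $\fP\subset R$ means $\dim R/\fP$. For a module $M$, let $\tau_\fP(M)$ be the dimension, over the residue field of $R_\fP$, of the set of elements of $(R/M^\perp)_\fP$ killed by $\fP$. It is nonzero exactly for the finitely many associated primes of $R/M^\perp$. Put
$$r_k(M)=\max\{\tau_\fP(M)\colon\dim R/\fP=k\}\qquad(0\le k\le n).$$
\end{notation}

A proper ideal is {\it irreducible} if it is not the intersection of two larger ideals. Such an ideal is primary. We use the following classical fact \cite{N,Matlis}: if $M\ne0$, then $M^\perp$ is a finite irredundant intersection of irreducible ideals, and in each such intersection exactly $\tau_\fP(M)$ terms are $\fP$-primary.

\begin{theorem}\label{main}
Let $M$ be a submodule of $P$. After a suitable linear change of variables, there are $k$-systems $\Ga_k$ $(k=0,\ldots,n)$ and series $h_{k,i}\in R$ such that
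\begin{equation}\label{rep}
M=\sum_{k=0}^n\ \sum_{i=1}^{r_k(M)}h_{k,i}(\del)M_{\Ga_k}.
\end{equation}
Conversely, every finite sum of spaces $h(\del)M_\Ga$ is a module. If such a sum equals $M$, then at least $r_k(M)$ of its terms come from $k$-systems, even if each term is allowed its own system and its own linear coordinates.
\end{theorem}

\begin{lemma}\label{link}
Let $\Ga$ be a $k$-system and $J=(\Ga)$.
\begin{enumerate}[{\rm(i)}]
\item We have $\tau_\fP(M_\Ga)\le1$ for every $\fP$, and $\tau_\fP(M_\Ga)=0$ unless $\fP$ has dimension $k$.
\item If $Q_1,\ldots,Q_l\supset J$ are irreducible ideals whose radicals are distinct and of dimension $k$, then $Q_1\cap\ldots\cap Q_l=J:h$ for some $h\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R/J$ is finite and free over $R_k$, so it has dimension $k$. As $J$ has $n-k$ generators, $R/J$ is a complete intersection, hence Gorenstein. Thus all its associated primes have dimension $k$, and its localizations at these primes are Artinian Gorenstein rings. Such a ring has a one dimensional socle, and each of its ideals is the annihilator of its annihilator \cite[\S\S17, 18, 21]{M}. This proves (i).

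Let $Q$ be one of the $Q_i$, with radical $\fP$. By the double annihilator property, $QR_\fP=\bigcap_\nu(JR_\fP:b_\nu)$ for finitely many $b_\nu\in R$. The ideal $JR_\fP\cap R$ is finitely generated, so it equals $J:u$ for some $u\notin\fP$. Intersecting with $R$ we get $Q=\bigcap_\nu(J:ub_\nu)$. By irreducibility, $Q$ is one of the terms.

So $Q_i=J:h_i$ for each $i$. Put $h=\sum h_i$; then $\bigcap Q_i\subset J:h$. Suppose $gh\in J$, and fix $i$. Distinct primes of equal dimension are incomparable, so there is a $v\in\bigcap_{j\ne i}Q_j$ outside the radical of $Q_i$. Then $vgh_i\in J$, whence $vg\in Q_i$ and $g\in Q_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $M\ne0$. Write $M^\perp$ as an irredundant intersection of irreducible ideals $Q_\nu$, with radicals $\fP_\nu$.

Choose linearly independent linear forms $\ell_1,\ldots,\ell_n\in R$ successively, so that $\ell_j$ avoids every minimal prime, other than $\fm$, of each ideal $\fP_\nu+(\ell_1,\ldots,\ell_{j-1})$. This is possible because only finitely many proper subspaces of the space of linear forms are excluded. Each step lowers the dimensions that are still positive. Hence $\fP_\nu+(\ell_1,\ldots,\ell_k)$ is $\fm$-primary if $\fP_\nu$ has dimension $k$. A linear change of $x$ induces the contragredient change of $\xi$, so we may assume $\ell_j=\xi_j$.

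Fix $k$ with $r_k(M)>0$, and let $I_k$ be the intersection of the $Q_\nu$ whose radical has dimension $k$. Then $I_k+(\xi_1,\ldots,\xi_k)$ is $\fm$-primary, so $R/I_k$ is a finite $R_k$-module \cite[Theorem 8.4]{M}. Thus, for each $j>k$, the ideal $I_k$ contains a monic polynomial in $\xi_j$ over $R_k$. By Weierstrass preparation it contains a distinguished one, $W_j$, which has positive degree since $I_k\ne R$. Let $\Ga_k=(W_{k+1},\ldots,W_n)$.

Divide the $Q_\nu$ of dimension $k$ into $r_k(M)$ groups so that the radicals within each group are distinct. By Lemma \ref{link}(ii), the intersection of the $i$th group is $(\Ga_k):h_{k,i}$ for some $h_{k,i}$. Now Lemma \ref{dual} gives \eqref{rep}.

A sum $M=\sum_i h_i(\del)M_{\Ga^i}$ is clearly a module. The map $g\mapsto(gh_i)_i$ embeds $R/M^\perp$ in $\bigoplus_iR/(\Ga^i)$, and therefore
\begin{equation}\label{tau}
\tau_\fP(M)\le\sum_i\tau_\fP(M_{\Ga^i}).
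\end{equation}
The last assertion follows from Lemma \ref{link}(i).
\end{proof}

In two variables no change of coordinates is needed. Here we also allow the distinguished polynomial $W=1$, for which $M_W=0$.

\begin{corollary}\label{two}
Every proper submodule of $\cc[x,y]$ can be written as $M=M_d+M_W+E$, where $d\ge0$, $W\in R_1[\xi_2]$ is distinguished, and $E$ is a finite dimensional module. The series $\xi_1^dW$ is a greatest common divisor of $M^\perp$, so $d$ and $W$ are unique.
\end{corollary}

\begin{proof}
Write $M^\perp=gI$, where $g$ is a greatest common divisor of $M^\perp\ne0$. By Weierstrass preparation we may take $g=\xi_1^dW$, with unique $d$ and $W$. The two factors are coprime, so $(gR)^\perp=M_d+M_W$. The ideal $I$ lies in no prime of height one, so it contains a power of $\fm$. Hence $M/(gR)^\perp\cong g(\del)M=I^\perp$ is finite dimensional. Let $E$ be spanned by all derivatives of representatives of a basis of this quotient.

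For any representation of the stated kind, $\xi_1^dW\fm^N\subset M^\perp\subset\xi_1^dWR$ for large $N$. So $\xi_1^dW$ is a greatest common divisor of $M^\perp$.
\end{proof}

By Proposition \ref{order}, $M_W+E$ is an L-module. Thus the corollary contains the representation theorem of \cite{KL}.

\begin{remarks}
(i) The three-variable example of \cite[Section 4]{KL} is $\{a(z)(x+y)+b(z)\colon a,b\in\cc[z]\}$. In the coordinates $z$, $x+y$, $x-y$ it is $M_\Ga$ for the $1$-system $(\xi_2^2,\xi_3)$.

(ii) For $n\ge3$, permutations of the variables do not suffice in Theorem \ref{main}. The quadratic form $q=\sum_{i<j}\xi_i\xi_j$ has rank $n$, so it is prime in $R$. By \eqref{tau}, any representation of $(qR)^\perp$ involves an $(n-1)$-system $W$ divisible by $q$. But $q$ vanishes on all coordinate axes, and a distinguished polynomial does not.

(iii) The operators $h(\del)$ are needed too. For $n=3$, the prime ideal of the curve $(t^3,t^4,t^5)$ is irreducible, has height two, and needs three generators. So it is not a finite intersection of ideals $(\Ga)$, in any coordinates.
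\end{remarks}

\section{Indecomposable submodules}

A nonzero module is {\it indecomposable} if it is not a finite sum of proper submodules. By Lemma \ref{dual}, this means that its annihilator is irreducible.

\begin{theorem}
Up to a linear change of variables, the indecomposable modules are exactly the modules $h(\del)M_\Ga$ for which $(\Ga):h$ is primary.

For $n=2$, in the original variables, the complete list is: $\cc[x,y]$; the modules $M_d$ with $d\ge1$; the modules $M_W$ with $W$ a positive power of an irreducible distinguished polynomial; and the modules generated by one nonzero polynomial.
\end{theorem}

\begin{proof}
A module $M$ is indecomposable if and only if $\sum_\fP\tau_\fP(M)=1$. In that case \eqref{rep} has one term. Conversely, if $(\Ga):h$ is primary, then the sum equals $1$ by \eqref{tau} and Lemma \ref{link}(i).

For $n=2$, a proper indecomposable module equals one of the three terms in Corollary \ref{two}. For $M=(gR)^\perp$ with $g\ne0$, the sum $\sum\tau_\fP(M)$ counts the distinct prime factors of $g$. A finite dimensional module is a finite sum of modules with one generator. Finally, every proper submodule of the module generated by $F\ne0$ lies in $\{g(\del)F\colon g\in\fm\}$, which does not contain $F$.
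\end{proof}

\begin{theorem}\label{unique}
Let $M=A_1+\ldots+A_r$, where the $A_i$ are indecomposable and none can be omitted, and let $\fP_i$ be the radical of $A_i^\perp$. Then $r=\sum_\fP\tau_\fP(M)$, and this is the least possible number of terms. The representation with $r$ terms is unique up to order if and only if $\fP_i\not\subset\fP_j$ whenever $i\ne j$.
\end{theorem}

\begin{proof}
Put $Q_i=A_i^\perp$. By the fact recalled in Section 3, the number $r$ and the list of primes depend only on $M$. If the primes are pairwise incomparable, then $Q_i=M^\perp R_{\fP_i}\cap R$, which proves uniqueness.

Suppose $\fP_1\subset\fP_2$, equality being allowed. Let $H$ be the injective hull of $R/Q_2$, and let $w\in H$ be the class of $1$. Since $Q_2$ is irreducible, any two nonzero $R$-submodules of $H$ have nonzero intersection. So each nonzero element of $H$ has an irreducible annihilator.

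Choose $g\in Q_2\setminus Q_1$. Its class in $R/Q_1$ generates a copy of $R/(Q_1:g)$. As $Q_1:g\subset\fP_1\subset\fP_2$, this maps onto a copy of $R/\fP_2$ in $H$. Extend the map to $R/Q_1$, and let $v$ be the image of $1$. Then $Q_1v=0$ and $g(w+v)=gv\ne0$. Hence the annihilator $Q_2'$ of $w+v$ is irreducible and different from $Q_2$, while $Q_1\cap Q_2'=Q_1\cap Q_2$. Replacing $A_2$ by $(Q_2')^\perp$ gives another representation.
\end{proof}

The simplest example is the span of $1,x,y$. It is the sum of the modules generated by any two independent linear forms.

\section{A local ring of entire functions}

\begin{notation}
Let $\kk$ be $\cc$ or $\rr$. For $\xi\in\cc^n$ put
$$p(\xi)=\begin{cases}\sqrt{1+|\xi|^2}&\text{if }\kk=\cc,\\ \sqrt{1+|\mathrm{Re}\,\xi|^2}+\log(1+|\xi|^2)&\text{if }\kk=\rr.\end{cases}$$
This function is smooth and plurisubharmonic, and has bounded gradient. It satisfies $\log(1+|\xi|^2)\le2p(\xi)$, and $p(t\xi)\le p(\xi)$ for $0\le t\le1$. We write $a\lesssim b$ if $a\le Ce^{Cp}b$ for some constant $C$.

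Let $\cE$ be the ring of entire functions with $|g|\lesssim1$. For $\kk=\cc$ these are the functions of exponential type. The ring $\cE$ is closed under differentiation. By the mean value inequality, an entire $g$ belongs to $\cE$ if and only if $\int|g|^2e^{-Cp}<\infty$ for some $C$. Let $\cO$ be the ring of convergent power series, and put
$$\cA=\{g/h\colon g,h\in\cE,\ h(0)\ne0\}\subset\cO\subset R.$$
\end{notation}

\begin{definition}
An irreducible analytic set $Z\subset\cc^n$ is {\it admissible} if it is an irreducible component of the common zero set of a subset of $\cE$. We write $\fp_Z$ for the prime ideal of all functions in $\cE$ that vanish on $Z$. If $0\in Z$, then $\cI_Z\subset\cO$ is the ideal of all germs that vanish on $Z$ near $0$.
\end{definition}

The main result of the section is the following.

\begin{theorem}\label{noeth}
The local ring $\cA$ is Noetherian, and its completion is $R$. In particular, $R$ is flat over $\cA$. The primes of $\cA$ are the ideals $\fp_Z\cA$, where $Z$ is admissible and $0\in Z$.
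\end{theorem}

We shall use two $L^2$ theorems, in which $\varphi$ is any plurisubharmonic function.

\smallskip\noindent
(H) \cite[Theorem 4.4.2]{H} If $\Omega\subset\cc^n$ is pseudoconvex and $\omega$ is a $\bar\del$-closed $(0,1)$-form with $\int_\Omega|\omega|^2e^{-\varphi}<\infty$, then $\omega=\bar\del v$ for some $v$ with $\int_\Omega|v|^2e^{-\varphi}(1+|\xi|^2)^{-2}<\infty$.

\smallskip\noindent
(S) \cite[Th\'eor\`eme 1, with $\al=2$]{S} Let $1\le c\le n$ and $m=2c-1$. If $g$ and $f=(f_1,\ldots,f_c)$ are entire and $\int|g|^2|f|^{-2m}e^{-\varphi}<\infty$, then $g=\sum f_jh_j$, where the $h_j$ are entire and $\int|h_j|^2|f|^{2-2m}e^{-\varphi}<\infty$.

\begin{lemma}\label{key}
Let $1\le c\le n$, $f=(f_1,\ldots,f_c)\in\cE^c$ and $\Delta=\det(\del f_i/\del\xi_j)_{i,j\le c}$. Let $Y$ be a connected component of the manifold $X=\{f=0,\ \Delta\ne0\}$. Then there is a $u\in\cE$ such that $u=\Delta^{4c+1}$ on $Y$, $u=0$ on $X\setminus Y$, and
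$$ug\in f_1\cE+\ldots+f_c\cE\quad\text{for every $g\in\cE$ that vanishes on $Y$.}$$
\end{lemma}

\begin{proof}
{\it Step 1: division in a tube.} Let $\Phi(\xi)=(f(\xi),\xi_{c+1},\ldots,\xi_n)$, so that $\det\Phi'=\Delta$. Choose $B=Ce^{Cp}\ge1$ so that, for every $\xi$, the number $B(\xi)$ bounds $|\Delta|$, $\|\Phi''\|$ and the norm of the adjugate of $\Phi'$ on the unit ball about $\xi$. Put
$$\Omega=\{\Delta\ne0\},\qquad\theta=16B^6|f|^2/|\Delta|^4,\qquad T=\{\xi\in\Omega\colon\theta(\xi)<1\}.$$

Fix $\xi\in T$, and let $\delta=|\Delta(\xi)|$ and $b=B(\xi)$. Then $\|\Phi'(\xi)^{-1}\|\le b/\delta$. On the ball $U$ about $\xi$ of radius $\delta/(2b^2)\le1/2$ we have $\|\Phi'(\xi)^{-1}\Phi'-\mathrm{Id}\|\le1/2$. By the contraction principle, $\Phi$ is biholomorphic on $U$, we have $\|(\Phi')^{-1}\|\le2b/\delta$ there, and $\Phi(U)$ contains the ball about $\Phi(\xi)$ of radius $\delta^2/(4b^3)$. This radius exceeds $|f(\xi)|$. So, for $0\le t\le1$, there is a unique $\sigma_t(\xi)\in U$ with
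$$\Phi(\sigma_t(\xi))=(tf(\xi),\xi_{c+1},\ldots,\xi_n).$$
This curve solves the equation $\dot\sigma=\Phi'(\sigma)^{-1}(f(\xi),0)$ in $\Omega$, with $\sigma_1=\xi$. Hence it depends holomorphically on $\xi\in T$. In particular, $\sigma_0$ is a continuous retraction of $T$ onto $X$. The set $T_Y=\sigma_0^{-1}(Y)$ is open and closed in $T$, and $T_Y\cap X=Y$.

If $g\in\cE$ vanishes on $Y$, then integration along the curve gives
\begin{equation}\label{hefer}
g=\sum_{j=1}^cf_jG_j\quad\text{on }T_Y,\qquad G_j=\int_0^1g'(\sigma_t)\,\Phi'(\sigma_t)^{-1}e_j\,dt.
\end{equation}
The $G_j$ are holomorphic on $T_Y$, and $|G_j|\lesssim1/|\Delta|$.

{\it Step 2: extension.} Take a smooth $\psi\colon\rr\to[0,1]$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. Let $\chi=\psi(\theta)$ on $T_Y$ and $\chi=0$ on $\Omega\setminus T_Y$. Then $\chi$ is smooth on $\Omega$, and its support in $\Omega$ lies in $T_Y$. Where $d\chi\ne0$ we have $1/4\le\theta\le1/2$. At such points $|\Delta|^2\lesssim|f|$, and logarithmic differentiation of $\theta$ gives
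$$|d\chi|\lesssim1+|f|^{-1}+|\Delta|^{-1}\lesssim|\Delta|^{-2}.$$

Put $m=2c-1$ and $N=2m+3=4c+1$. Let $G$ be holomorphic on $T_Y$ with $|G|\lesssim1/|\Delta|$. The form $\omega=\bar\del(\chi\Delta^NG)=\Delta^NG\,\bar\del\chi$ satisfies
$$|\omega|\,|f|^{-m}\lesssim|\Delta|^{N-3-2m}=1.$$
Apply (H) on the pseudoconvex set $\Omega$, with $\varphi=2m\log|f|+Cp$ and $C$ large. After enlarging $C$ we obtain a function $v$ with
\begin{equation}\label{est}
\bar\del v=\omega,\qquad\int_\Omega|v|^2|f|^{-2m}e^{-Cp}<\infty.
\end{equation}
The function $\widetilde G=\chi\Delta^NG-v$ is holomorphic on $\Omega$. Since $|f|\lesssim1$ and $|\chi\Delta^NG|\lesssim1$, we have $\int|\widetilde G|^2e^{-C'p}<\infty$ for some $C'$. Locally square integrable holomorphic functions extend across proper analytic sets, so $\widetilde G\in\cE$. Also, $v$ is continuous on $\Omega$, and $|f|^{-2m}$ is not integrable near any point of $X$, because $m\ge c$. Hence $v=0$ on $X$.

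{\it Step 3: global division.} Taking $G=1$ we get a function $u=\chi\Delta^N-v_0\in\cE$ with the required values on $X$. Given $g$, apply Step 2 to the functions $G_j$ of \eqref{hefer}, and write $\widetilde G_j=\chi\Delta^NG_j-v_j$. Then
$$ug-\sum f_j\widetilde G_j=-v_0g+\sum f_jv_j\quad\text{on }\Omega.$$
The left side is entire. By \eqref{est}, it satisfies the hypothesis of (S) with $\varphi=Cp$ for large $C$. So it equals $\sum f_jh_j$, and the estimate in (S), together with $|f|\lesssim1$, gives $h_j\in\cE$.
\end{proof}

\begin{lemma}\label{jac}
Let $Z\ne\cc^n$ be admissible. After renumbering the variables, there are $f_1,\ldots,f_c\in\fp_Z$ such that, in the notation of Lemma \ref{key}, $\Delta\notin\fp_Z$ and $Y=Z\setminus\{\Delta=0\}$ is a connected component of $X$. The corresponding function $u$ satisfies
\begin{equation}\label{gen}
u\notin\fp_Z,\qquad u\,\fp_Z\subset f_1\cE+\ldots+f_c\cE.
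\end{equation}
\end{lemma}

\begin{proof}
The set $Z$ is a component of the zero set $V$ of $\fp_Z$. In particular $\fp_Z\ne0$, so $\fp_Z$ is not closed under differentiation. Let $c\ge1$ be the largest size of a Jacobian minor of elements of $\fp_Z$ that does not belong to $\fp_Z$. We may assume that $\Delta$ is such a minor.

For $l>c$ define a vector field by
$$\vartheta_lg=\det\frac{\del(f_1,\ldots,f_c,g)}{\del(\xi_1,\ldots,\xi_c,\xi_l)}.$$
It kills each $f_i$, and it equals $\Delta\,\del/\del\xi_l$ plus a combination of the first $c$ derivatives. So these fields form a frame of the tangent bundle of $X$. By the maximality of $c$, they map $\fp_Z$ into itself.

Since $Z$ is irreducible, $Z^\circ=Z\setminus\{\Delta=0\}$ is connected and dense in $Z$. It lies in a component $Y$ of $X$. If $g\in\fp_Z$, then all iterated derivatives $\vartheta_{l_1}\cdots\vartheta_{l_j}g$ vanish on $Z^\circ$. Thus $g|_Y$ has a zero of infinite order, and $g=0$ on $Y$. The connected manifold $Y$ therefore lies in $V$, and hence in one irreducible component of $V$. That component contains $Z^\circ$, so it is $Z$. Consequently $Y=Z^\circ$, and \eqref{gen} follows from Lemma \ref{key}.
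\end{proof}

\begin{proof}[Proof of Theorem \ref{noeth}]
Let $\fn$ be the maximal ideal of $\cA$. For $g\in\cE$ we have
$$g(\xi)=g(0)+\sum_j\xi_j\int_0^1(\del_jg)(t\xi)\,dt,$$
and the integrals belong to $\cE$. So $\fn$ is generated by $\xi_1,\ldots,\xi_n$, and each element of $\cA$ is congruent modulo $\fn^N$ to its Taylor polynomial of degree $N-1$. Hence $\cA/\fn^N=R/\fm^N$. Thus the completion is $R$, and $\fa R\cap\cA\subset\fa+\fn^N$ for every ideal $\fa$ of $\cA$ and every $N$.

Let $\fp$ be a prime of $\cA$ such that $\cA/\fp$ is Noetherian. We show that $\fp=\fp_Z\cA$ for an admissible $Z\ni0$. By Krull's theorem in $\cA/\fp$, we have $\fp\cO\cap\cA\subset\bigcap_N(\fp+\fn^N)=\fp$. So there is a prime $\fP$ of $\cO$ with $\fP\cap\cA=\fp$. Let $V$ be the zero set of $\fp\cap\cE$; near $0$ it is defined by finitely many of these functions. The irreducible germ defined by $\fP$ lies in $V$, hence in an irreducible component $Z$ of $V$. By R\"uckert's Nullstellensatz, $\fp_Z\subset\fP$. Therefore $\fp_Z=\fp\cap\cE$, as required.

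Suppose $\cA$ is not Noetherian. By Cohen's argument \cite[proof of Theorem 3.4]{M}, there is an ideal $\fp$ maximal among those that are not finitely generated, and it is prime. Then $\cA/\fp$ is Noetherian, so $\fp=\fp_Z\cA$, where $Z\ne\cc^n$ because $\fp\ne0$. Take $f_1,\ldots,f_c$ and $u$ from Lemma \ref{jac}. As $u\notin\fp$, the ideal $\fp+u\cA$ is generated by $u$ and finitely many $g_i\in\fp$. Every $g\in\fp$ can be written as $\sum a_ig_i+au$, and here $a\in\fp$ since $\fp$ is prime. By \eqref{gen}, $\fp$ is generated by the $g_i$ and the $f_j$, a contradiction.

So $\cA$ is Noetherian, its completion is flat over it, and the second paragraph applies to every prime. Conversely, $\fp_Z\cA$ is prime whenever $0\in Z$.
\end{proof}

\begin{lemma}\label{radical}
If $Z$ is admissible and $0\in Z$, then $\cI_ZR=\fp_ZR$.
\end{lemma}

\begin{proof}
We may assume $Z\ne\cc^n$, and use the notation of Lemma \ref{jac}. Let $g\in\cI_Z$, and let $\zeta$ be a point near $0$ with $u(\zeta)\Delta(\zeta)\ne0$. Then either $f(\zeta)\ne0$ or $\zeta\in Y$. In both cases the germ of $g$ at $\zeta$ lies in the ideal generated by the $f_j$. By R\"uckert's Nullstellensatz for the coherent sheaf $(f,g)/(f)$, we get $(u\Delta)^Ng\in\fp_Z\cO$ for some $N$. Multiplication by $u\Delta$ is injective on $\cA/\fp_Z\cA$. By flatness it is injective on $R/\fp_ZR$, so $g\in\fp_ZR$. The other inclusion is obvious.
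\end{proof}

For $\kk=\cc$, admissibility has a geometric meaning. We say that an analytic hypersurface in $\cc^n$ has {\it linear growth} if its $(2n-2)$-dimensional area in the ball $|\xi|<\rho$ is $O(\rho^{2n-1})$ as $\rho\to\infty$.

\begin{proposition}\label{area}
Let $\kk=\cc$. An irreducible analytic set $Z\ne\cc^n$ is admissible if and only if it is an irreducible component of the intersection of finitely many hypersurfaces of linear growth. In particular, an irreducible hypersurface is admissible if and only if it has linear growth.
\end{proposition}

(The set $\cc^n$ is admissible too; it corresponds to the empty intersection.)

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. An admissible $Z$ is a component of $\{f_1=\ldots=f_c=0\}$ by Lemma \ref{jac}. Each set $\{f_j=0\}$ has linear growth by Jensen's formula.

For the converse we use a classical symmetrization. Let $H$ have linear growth and area measure $\sigma$, and suppose $0\notin H$. By Lelong's theorem on canonical potentials \cite[Chapter 3]{LG}, there is an entire $G$ with zero set $H$ such that $\log|G(z)|=c_n\int_He_q(a,z)\,d\sigma(a)$. Here $c_n>0$, the genus $q$ is $0$ or $1$, and $e_q(a,z)$ is $-|a-z|^{2-2n}$ minus its Taylor polynomial of degree $q$ at $z=0$. The linear terms cancel in
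$$\log|G(z)G(-z)|=c_n\int_H\bigl(2|a|^{2-2n}-|a-z|^{2-2n}-|a+z|^{2-2n}\bigr)\,d\sigma(a).$$
The integrand is at most $2|a|^{2-2n}$ for $|a|\le2|z|$, and is $O(|z|^2|a|^{-2n})$ for $|a|>2|z|$. Summing over dyadic shells gives the upper bound $C(1+|z|)$. After a translation we conclude that, for every $b\notin H$, the set $H\cup(2b-H)$ is the zero set of a function in $\cE$.

Now let $Z$ be a component of $H_1\cap\ldots\cap H_l$, and let $z\in Z$ lie on no other component. Choose $b$ so that neither $b$ nor $2b-z$ lies in $\bigcup H_i$. The intersection of the sets $H_i\cup(2b-H_i)$ contains $Z$, and coincides with $Z$ near $z$. So $Z$ is one of its components.
\end{proof}

\section{Description of the closed submodules}

Let $\cl M$ be the closure of $M$ in $P$ for uniform convergence on compact subsets of $\kk^n$.

\begin{lemma}\label{hb}
For every module $M$ we have $\cl M=((M^\perp\cap\cA)R)^\perp$. Thus $M$ is closed if and only if $M^\perp=\fa R$ for some ideal $\fa$ of $\cA$.
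\end{lemma}

\begin{proof}
Let $\cE_0$ be the set of $g\in R$ for which $\langle g,\cdot\rangle$ is continuous. Such a functional is given by a measure $\mu$ with compact support in $\kk^n$, and then $g(\xi)=\int e^{x\cdot\xi}\,d\mu(x)$. So $\cE_0\subset\cE$.

There is also a $\phi\in\cE$ with $\phi(0)=1$ and $\phi\,\cE\subset\cE_0$. If $\kk=\cc$, take $\phi=1$: every $g\in\cE$ satisfies $|g^{(\al)}(0)|\le C^{|\al|+1}$, and Cauchy's estimates for $F$ give continuity. If $\kk=\rr$, take the Laplace transform of a test function with integral $1$, and use the Paley--Wiener--Schwartz theorem.

Put $I=M^\perp$. By the Hahn--Banach theorem, $\cl M$ is the orthogonal complement of $I\cap\cE_0$. This set lies between $\phi\cdot(I\cap\cE)$ and $I\cap\cE$. Both of these are stable under multiplication by polynomials, and both generate the ideal $(I\cap\cA)R$. So both have orthogonal complement $((I\cap\cA)R)^\perp$.
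\end{proof}

\begin{theorem}\label{additive}
For all modules $A,B$ we have $\cl(A+B)=\cl A+\cl B$. In particular, a finite sum of closed modules is closed.
\end{theorem}

\begin{proof}
By Theorem \ref{noeth} and \cite[Theorem 7.4]{M}, extension of ideals from $\cA$ to $R$ commutes with finite intersections. Apply this to $A^\perp\cap\cA$ and $B^\perp\cap\cA$, and use Lemmas \ref{dual} and \ref{hb}.
\end{proof}

For an admissible $Z\ni0$ put $M(Z)=(\cI_ZR)^\perp$. An {\it admissible operator} is a finite sum $D=\sum_\al x^\al q_\al(\del)$ with $q_\al\in\cE$.

\begin{theorem}\label{closed}
A submodule $M$ of $P$ is closed if and only if
$$M=D_1M(Z_1)+\ldots+D_rM(Z_r)$$
for some admissible operators $D_i$ and admissible sets $Z_i\ni0$, not necessarily distinct.
\end{theorem}

For $D$ as above and $g\in R$ we write
$$D_\ga=\sum_{\al\ge\ga}\binom\al\ga x^{\al-\ga}q_\al(\del),\qquad D_\ga^*g=\sum_{\al\ge\ga}\binom\al\ga q_\al\,g^{(\al-\ga)},\qquad D^*=D_0^*.$$
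Then $\langle g,D_\ga F\rangle=\langle D_\ga^*g,F\rangle$, and the Leibniz rule gives
\begin{equation}\label{leib}
D_\ga^*(hg)=\sum_\be\binom{\be+\ga}\ga h^{(\be)}D^*_{\be+\ga}g.
\end{equation}
Since $\del_jD_\ga-D_\ga\del_j=(\ga_j+1)D_{\ga+e_j}$, the finite sum $M(D,Z)=\sum_\ga D_\ga M(Z)$ is the smallest module containing $DM(Z)$.

\begin{lemma}\label{oper}
Let $\fp=\fp_Z\cA$ and $\fa(D,Z)=\{g\in\cA\colon D_\ga^*g\in\fp\text{ for all }\ga\}$. Then $M(D,Z)^\perp=\fa(D,Z)R$. In particular, $M(D,Z)$ is closed.
\end{lemma}

\begin{proof}
Let $d$ bound the numbers $|\al|$ occurring in $D$. Let $L$ and $\widehat L$ be the spaces of polynomials of degree at most $d$ in $t_1,\ldots,t_n$, with coefficients in $\cA/\fp$ and $R/\fp R$ respectively. Let $h$ act on them as $\sum_\be h^{(\be)}\del_t^\be/\be!$. By the Leibniz rule, this makes $L$ an $\cA$-module and $\widehat L$ an $R$-module. By \eqref{leib}, the formula $g\mapsto\sum_\ga(D_\ga^*g)t^\ga$ defines module homomorphisms $\cA\to L$ and $R\to\widehat L$. The first has kernel $\fa(D,Z)$. The second has kernel $M(D,Z)^\perp$, because $M(Z)^\perp=\fp R$ by Lemma \ref{radical}.

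Filter $L$ and $\widehat L$ by degree in $t$. The successive quotients are finite direct sums of copies of $\cA/\fp$ and $R/\fp R$, with the ordinary action. By flatness and the five lemma, the natural map $R\otimes_\cA L\to\widehat L$ is an isomorphism. So the second homomorphism is obtained from the first by tensoring with $R$. By flatness its kernel is $\fa(D,Z)R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
If the module $M$ has the stated form, then $M=\sum_iM(D_i,Z_i)$. It is closed by Lemma \ref{oper} and Theorem \ref{additive}.

Conversely, let $M\ne0$ be closed, so that $M^\perp=\fa R$. As $\cA$ is Noetherian, $\fa$ is a finite intersection of primary ideals. By flatness, $M$ is the sum of the corresponding modules. So we may assume that $\fa$ is primary, with radical $\fp=\fp_Z\cA$. If $Z=\cc^n$, then $M=P=M(Z)$. Otherwise take $f_1,\ldots,f_c$ and $\Delta$ from Lemma \ref{jac}. By \eqref{gen}, the $f_j$ generate the maximal ideal of $\cA_\fp$.

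Let $\kappa$ be the field of fractions of $\cE/\fp_Z$, which is the residue field of $\cA_\fp$. Choose $N\ge2$ with $\fp^N\subset\fa$. Taylor expansion in the first $c$ variables defines a ring homomorphism
$$\cT\colon\cA_\fp\to\kappa[t_1,\ldots,t_c]/(t)^N,\qquad\cT g=\sum_{|\al|<N}\overline{g^{(\al)}}\,\frac{t^\al}{\al!},$$
where the bar denotes the residue class. It induces the identity on residue fields. Since $\Delta\notin\fp$, the elements $\cT f_j$ generate the nilpotent maximal ideal of the target. Hence $\cT$ is onto.

The map $\cT$ kills $\fp^N\cA_\fp$. As $\fp\cA_\fp$ has $c$ generators, the length of $\cA_\fp/\fp^N\cA_\fp$ is at most the number of monomials of degree less than $N$ in $c$ variables. This is the length of the target, so $\ker\cT=\fp^N\cA_\fp\subset\fa\cA_\fp$.

Since $\fa$ is $\fp$-primary, it follows that an element $g\in\cA$ belongs to $\fa$ if and only if $\cT g\in\cT(\fa\cA_\fp)$. The last set is an ideal, hence a $\kappa$-linear subspace. Write down linear equations for it and clear denominators. We obtain a finite set $\mathcal D$ of admissible operators with
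$$\fa=\{g\in\cA\colon D^*g\in\fp\text{ for all }D\in\mathcal D\}.$$
By \eqref{leib}, $D_\ga^*(\xi_jg)-\xi_jD_\ga^*g=(\ga_j+1)D^*_{\ga+e_j}g$. As $\fa$ is an ideal, induction on $|\ga|$ shows that every $D_\ga^*$ maps $\fa$ into $\fp$. Thus $\fa=\bigcap_{D\in\mathcal D}\fa(D,Z)$. By flatness and Lemma \ref{oper}, $M=\sum_{D\in\mathcal D}\sum_\ga D_\ga M(Z)$.
\end{proof}

For modules given by one equation, and for all modules in two variables, the closure can be written down. If $Z\ni0$ is an admissible hypersurface, let $w_Z$ generate the principal ideal $\cI_Z$. We call a series {\it global} if it is a unit of $R$ times a finite, possibly empty, product of such $w_Z$, with repetitions allowed. For $\kk=\cc$, Proposition \ref{area} shows that these are, up to units, the local equations of the effective divisors of linear growth in $\cc^n$.

\begin{theorem}\label{principal}
{\rm(i)} A module $M$ is dense in $P$ if and only if $M^\perp$ contains no global series.

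{\rm(ii)} Let $0\ne g\in R$. If $g$ has a global multiple, then it has a least one, $\hat g$, and $\cl\bigl((gR)^\perp\bigr)=(\hat gR)^\perp$. The module $(gR)^\perp$ is closed if and only if $g$ is global.
\end{theorem}

\begin{proof}
Every nonzero element of $\cA$ is global, as one sees by decomposing the divisor of its numerator. Conversely, by Lemma \ref{radical}, every global series generates an ideal $\fa R$ with $0\ne\fa\subset\cA$. Together with Lemma \ref{hb}, this gives (i), and shows that $(gR)^\perp$ is closed if $g$ is global.

Distinct irreducible hypersurfaces have no common local branch. So the series $w_Z$ are pairwise coprime in $\cO$, and by flatness also in $R$. Hence the greatest common divisor of any nonempty family of global series is global. This gives $\hat g$. We have $gR\cap\cA=\hat gR\cap\cA$, and Lemma \ref{hb} yields the formula for the closure. Finally, if $(gR)^\perp$ is closed, then it is not dense, so $\hat g$ exists and $gR=\hat gR$.
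\end{proof}

\begin{corollary}\label{closedtwo}
Let $M=M_d+M_W+E$ be as in Corollary \ref{two}. If $W$ has no global multiple, then $M$ is dense in $\cc[x,y]$. Otherwise $\cl M=M_d+(\widehat WR)^\perp+E$. The module $M$ is closed if and only if $W$ is global.
\end{corollary}

\begin{proof}
The annihilators of $M_d$ and $E$ are generated by polynomials, so these modules are closed. The description of $\cl M$ and the sufficiency of the last condition follow from Theorems \ref{additive} and \ref{principal}. If $M$ is closed, then $M^\perp$ is generated by global series, so their greatest common divisor $\xi_1^dW$ is global. Since $\xi_1=w_Z$ for the line $Z=\{\xi_1=0\}$, the series $W$ is global too.
\end{proof}

\begin{remarks}
Let $n=2$ and $W=\xi_2-a(\xi_1)$, where $a(0)=0$. Then $M_W$ is the L-module of order $1$ formed by the polynomials $\sum_j(a(\del)^jf)(x)\,y^j/j!$, $f\in\cc[x]$. In (i)--(iii) we take $\kk=\cc$.

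(i) If $a$ diverges, then $M_W$ is dense. Indeed, by Puiseux's theorem $W$ divides no nonzero convergent series. This applies to the non-closed module of \cite{KL}, whose coefficients grow triply exponentially. The existence of dense L-modules of order $1$ was stated in \cite{KL} without proof.

(ii) If $a$ is entire, then {\it $M_W$ is closed when $a$ is of exponential type, and dense otherwise}. The first part follows from Lemma \ref{hb}. If $M_W$ is not dense, then some nonzero $g\in\cE$ vanishes on the graph of $a$. For every $b$ outside a discrete set, $g(\cdot,b)\not\equiv0$, so $a$ takes the value $b$ at $O(\rho)$ points of the disc of radius $\rho$. By Nevanlinna's second main theorem, $a$ is of exponential type. For example, $a(\xi)=e^{\xi^2}-1$ gives a dense module.

(iii) For $a(\xi)=\xi\sqrt{1+\xi}$ the module is neither closed nor dense. Here $\widehat W=\xi_2^2-\xi_1^2(1+\xi_1)$, so the closure is a decomposable L-module of order $2$.

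(iv) The two topologies give different answers. For $a(\xi)=\sin\xi$, the module is closed if $\kk=\cc$. Let $\kk=\rr$, and let $g\in\cE$ vanish on the graph of $a$. For every $b$ and for large $N$, the function $g(\xi,b)e^{-N\xi}(1+\xi)^{-N}$ is bounded in the right half-plane. It vanishes at the solutions of $\sin\xi=b$, and these violate the Blaschke condition. So $g=0$, and the module is dense.
\end{remarks}

\end{document}
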